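\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\no}[1]{{:}#1{:}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Irreducible Wakimoto modules]{A classification of irreducible Wakimoto modules for untwisted affine Lie algebras}
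\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{affine Lie algebras, Wakimoto modules, critical level, Miura opers, Schur polynomials}
\subjclass[2020]{Primary 17B67, Secondary 17B69}

\begin{abstract}
For every simple Lie algebra $\g$ we determine all $\chi\in\h^*((z))$ for which the Wakimoto module $W_\chi$ of critical level is irreducible. The criterion is the non-vanishing of finitely many residues, which for $\mathfrak{sl}_2$ are the Schur polynomials in Adamovi\'c's classification. We also classify the irreducible Wakimoto modules of Whittaker type at all non-critical levels.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g$ be a simple Lie algebra with Cartan subalgebra $\h$. Every series $\chi(z)=\sum_n\chi_nz^{-n-1}\in\h^*((z))$ defines a Wakimoto module $W_\chi$ for $\widehat\g$ at the critical level (cf. \cite{W}, \cite{FF}, \cite{F}). The irreducibility of $W_{\lambda/z}$ for generic $\lambda$ yields the Kac--Kazhdan character formula (cf. \cite{KK}, \cite{F}). For $\g=\mathfrak{sl}_2$, Adamovi\'c \cite{A1}, \cite{A2} found all $\chi$ such that $W_\chi$ is irreducible, and in \cite{A2} he proposed extending the classification to higher rank. Here we carry this out for every $\g$ and every $\chi$.

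Let $\Delta\supset\Delta_+$ be the roots and the positive roots, let $\alpha_i$ be the simple roots, and put $\chi^\alpha=\la\chi,\alpha^\vee\ra\in\C((z))$. Call a Laurent series \emph{integral} if it lies in $\Z z^{-1}+\C[[z]]$. The roots $\alpha$ for which $\chi^\alpha$ is integral form a root system $\Delta_\chi$. Let $\Pi_\chi$ be the base of $\Delta_\chi\cap\Delta_+$. Let $\check\g$ be the Langlands dual Lie algebra, with Cartan subalgebra $\h^*$, and let $\check f$ be the sum of its negative simple root vectors. In Section \ref{opers} we attach to each $\beta\in\Pi_\chi$ a number $S_\beta(\chi)$, computed by a finite recursion. If $\beta$ is a simple root of $\g$, it is the value of a Schur polynomial.

\begin{theorem}\label{main}
For $\chi\in\h^*((z))$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] The Wakimoto module $W_\chi$ of critical level is irreducible.
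\item[(ii)] The solutions $X\in\check\g((z))$ of $X'+[\check f-\chi,X]=0$ form a complex vector space of dimension $\operatorname{rank}\g$.
\item[(iii)] $S_\beta(\chi)\ne0$ for every $\beta\in\Pi_\chi$.
\end{itemize}
\end{theorem}

A closed formula for $S_\beta(\chi)$ in type $A$ is given in Corollary \ref{typeA}.

At a level $k\neq-h^\vee$ there is a module $W^k_\chi$, obtained from the Whittaker module for the Heisenberg algebra on which the non-negative modes have eigenvalues $\chi_n$. Let $c_\alpha$ be the maximum of $1$ and the order of the pole of $\chi^\alpha$, and put
\begin{equation}\label{Lambda}
\Lambda(\chi)=\chi_0+\tfrac12\sum_{\alpha\in\Delta_+}c_\alpha\,\alpha .
\end{equation}

\begin{theorem}\label{noncrit}
Let $k\neq-h^\vee$. Then $W^k_\chi$ is irreducible if and only if
$$\la\Lambda(\chi),\alpha^\vee\ra+\frac{2n(k+h^\vee)}{(\alpha|\alpha)}\notin\Z_{>0}$$
for every positive real root $\alpha+n\delta$ of $\widehat\g$ with $c_\alpha=1$.
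\end{theorem}

Adamovi\'c and Pedi\'c Tomi\'c \cite[Conjecture 1.1]{AP} conjectured that $W_\chi^k$ is irreducible whenever $\chi$ has a pole of order at least two, and proved this for $\mathfrak{sl}_2$. Theorem \ref{noncrit} confirms the conjecture when every $\chi^\alpha$ has such a pole. It also shows that the unrestricted statement fails in every rank at least two (Remark \ref{conj}).

The proofs use the results for $\mathfrak{sl}_2$ from \cite{A2}, \cite{FGXZ}, \cite{AP}. As in the classical theory of principal series, we compose intertwining operators of rank one. We then show that the lattice of submodules of any Wakimoto module is that of a Wakimoto module for a Levi subalgebra whose parameter has only a simple pole along the coroots (Theorem \ref{reduction}).

For opers with regular singularity and nilpotent residue, Frenkel--Gaitsgory \cite{FG1}, \cite{FG2} and Bezrukavnikov--Lin \cite{BL} describe the Iwahori-integrable modules by coherent sheaves on a Springer fibre. For such opers, condition (ii) says that this fibre has a single point. So this case of Theorem \ref{main} is the one their description suggests, although we do not use that description. Irregular Wakimoto modules with regular leading coefficient were compared with induced modules in \cite{Fe} and \cite{S}.

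\section{Weyl vertex algebras and their modules}

We argue by induction on Levi subalgebras, so from now on $\g=\n_-\oplus\h\oplus\n$ is reductive. Let $\cW$ be its Weyl group, and choose root vectors with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$. Fix a non-degenerate invariant form $(\cdot|\cdot)$ and $\kappa\in\C$. For a Levi subalgebra $\fl\supset\h$ with Killing form $K_\fl$, let $V(\fl)$ be the universal affine vertex algebra of the form $\kappa(\cdot|\cdot)-\frac12K_\fl$. The critical level is $\kappa=0$. For simple $\g$ with the normalized form we have $\kappa=k+h^\vee$.

Let $\fl\oplus\fu$ be a standard parabolic subalgebra, and let $U$ be the group of $\fu$. The Weyl vertex algebra $M_\fu$ is generated by the fields
$$a_\alpha(z)=\sum_n a_\alpha(n)z^{-n-1},\qquad a^*_\alpha(z)=\sum_n a^*_\alpha(n)z^{-n}\qquad(\alpha\in\Delta(\fu)),$$
of $\h$--weights $\alpha$ and $-\alpha$. The only non-zero brackets are $[a_\alpha(n),a_\alpha^*(-n)]=1$.

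Choose \emph{homogeneous coordinates} on $U$: the coordinate $y_\alpha$ has weight $-\alpha$ and $y_\alpha(\exp(-te_\alpha))=t$. Since $U$ is the big cell of $G/P_-$, an element $x\in\g$ acts on $\C[U]$ by a vector field $\sum_\alpha P^x_\alpha(y)\,\partial/\partial y_\alpha$. For $\xi\in U$ write the $\fl$--component of $\Ad(\xi^{-1})x$ as $\sum_bQ^x_b(\xi)\,b$, where $b$ runs through a basis of weight vectors of $\fl$.

\begin{theorem}[\cite{FF}, {\cite[Section 6]{F}}, \cite{BF}]\label{FFthm}
There is a weight-preserving homomorphism $V(\g)\to M_\fu\otimes V(\fl)$ of the form
\begin{equation}\label{real}
x(z)\mapsto\sum_\alpha\no{P^x_\alpha(a^*)a_\alpha}+\sum_\alpha R^x_\alpha(a^*)\,\partial a^*_\alpha+\sum_bQ_b^x(a^*)\,b^\fl(z),
\end{equation}
where the $R^x_\alpha$ are polynomials and the $b^\fl(z)$ are the currents of $V(\fl)$.
\end{theorem}

\begin{lemma}\label{unique}
In given coordinates, such a homomorphism is unique.
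\end{lemma}
\begin{proof}
Two of them differ on $x'\in\g$ by an expression $\sum R_\alpha(a^*)\partial a^*_\alpha$. Such expressions have negative weights. Hence both homomorphisms send $x\in\fu$ to $\sum P^x_\alpha(a^*)a_\alpha$. Comparing the second order poles in the operator product of $x$ and $x'$ gives $\sum_\alpha P^x_\alpha R_\alpha=0$ for all $x\in\fu$. The vector fields of $\fu$ span the tangent spaces of $U$, so $R_\alpha=0$.
\end{proof}

For $m:\Delta(\fu)\to\Z$ let $F_\fu(m)$ be the irreducible $M_\fu$--module generated by a vacuum vector $v$ with
\begin{equation}\label{vac}
a_\alpha(z)v\in z^{-m(\alpha)}F_\fu(m)[[z]],\qquad a^*_\alpha(z)v\in z^{m(\alpha)}F_\fu(m)[[z]].
\end{equation}
Let $\pi_\chi$ be the following irreducible $V(\h)$--module. If $\kappa=0$, it is one-dimensional and $h(z)$ acts by $\la\chi(z),h\ra$. If $\kappa\ne0$, it is generated by a vector on which $h(n)$ acts by $\la\chi_n,h\ra$ for $n\geq0$. Theorem \ref{FFthm} for $\fl=\h$ makes
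$$W(m,\chi)=F_\n(m)\otimes\pi_\chi$$
a $\widehat\g$--module. The Wakimoto modules of the Introduction are $W(0,\chi)$. We write $W^\fl(m,\chi)$ for the analogous $\widehat\fl$--module. The centre of $\g$ contributes an irreducible tensor factor, which does not affect the lattice of submodules.

For $w\in\cW$ and $\beta\in\Delta_+$, put $m_w(\beta)=1$ if $w^{-1}\beta<0$ and $m_w(\beta)=0$ otherwise. We use only the functions $m=c\,m_w$ with $c\geq1$. They satisfy
\begin{equation}\label{concave}
m(\beta)\le m(\gamma_1)+\dots+m(\gamma_j)\quad\text{if }\beta=\gamma_1+\dots+\gamma_j,\quad\beta,\gamma_1,\dots,\gamma_j\in\Delta_+ .
\end{equation}
For a simple reflection $s_i$, let $V^{s_i}$ be the twist of a module $V$ by the automorphism $\Ad(\exp e_{\alpha_i}\exp(-e_{-\alpha_i})\exp e_{\alpha_i})$.

The next proposition adapts to these modules the known composition and equivariance properties of (\ref{real}) (cf. \cite{BF}, \cite{FP}).

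\begin{proposition}\label{stages}
Let $m=c\,m_w$.
\begin{itemize}
\item[(i)] Up to isomorphism, $W(m,\chi)$ does not depend on the coordinates.
\item[(ii)] $W(m,\chi)\cong F_\fu(m)\otimes W^\fl(m,\chi)$, with exponential coordinates on $U$.
\item[(iii)] If $\alpha_i\in\Delta(\fl)$ and $R$ is a $V(\fl)$--module, then $(F_\fu(m)\otimes R)^{s_i}\cong F_\fu(m\circ s_i)\otimes R^{s_i}$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) For other coordinates $\tilde y$, put
$$\tilde a^*_\alpha=\tilde y_\alpha(a^*),\qquad\tilde a_\alpha=\sum_\beta\frac{\partial y_\beta}{\partial\tilde y_\alpha}(a^*)\,a_\beta .$$
Double contractions between two fields $\tilde a$ would give polynomials of positive weight in the $a^*$ and their derivatives, so they vanish. We therefore obtain an automorphism of $M_\n$, and by Lemma \ref{unique} it intertwines the two homomorphisms. A monomial $a^*_{\gamma_1}\cdots a^*_{\gamma_j}a_\beta$ in $\tilde a_\alpha$ has $\beta=\alpha+\sum\gamma_l$, so its factors commute. By (\ref{concave}), the new fields satisfy (\ref{vac}).

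(ii) The composite $V(\g)\to M_\fu\otimes V(\fl)\to M_\fu\otimes M_{\n\cap\fl}\otimes V(\h)$ has the form (\ref{real}) in product coordinates on $N=U\cdot(N\cap L)$. Apply Lemma \ref{unique} and (i).

(iii) The representative of $s_i$ acts linearly on the exponential coordinates, hence on $M_\fu\otimes V(\fl)$, and it sends $a_\alpha$ to a multiple of $a_{s_i\alpha}$. By Lemma \ref{unique}, the homomorphism (\ref{real}) is equivariant.
\end{proof}

We shall also use the following observation. Let $\nu$ be a real weight. Starting from $w=1$, repeatedly replace $w$ by $s_iw$, where $\la w\nu,\alpha_i^\vee\ra<0$. Induction on the number of steps shows that
\begin{equation}\label{walk}
w^{-1}\alpha_i>0\ \text{ at each step},\qquad m_w(\gamma)=1\ \Longrightarrow\ \la w\nu,\gamma^\vee\ra>0 .
\end{equation}

\section{Miura opers and Schur polynomials}\label{opers}

Put $\K=\C((z))$ and let $u=\sum u_nz^{-n-1}\in\K$. If $u$ is not integral, then comparison of lowest terms shows that $\partial+u$ is bijective on $\K$. If $u$ is integral, put
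$$Y_u=z^{u_0}\exp\Big(\sum_{n\ge1}\frac{u_{-n}}{n}z^n\Big).$$
Then $\partial+u=Y_u^{-1}\circ\partial\circ Y_u$. Its kernel is $\C Y_u^{-1}$ and its image is $\{\psi:\Res Y_u\psi=0\}$, with complement $\C z^{-1}Y_u^{-1}$. If $u_0=-\ell-1$, then
$$\Res Y_u=S_\ell(u_{-1},u_{-2},\dots),$$
where the Schur polynomials are defined by $\exp(\sum_{n\geq1} x_nt^n/n)=\sum_\ell S_\ell(x)t^\ell$, and $S_\ell=0$ for $\ell<0$. We call $u$ \emph{degenerate} if it is integral and $\Res Y_u=0$.

Let $\check e_\alpha\in\check\g$ be root vectors with $[\chi,\check e_\alpha]=\chi^\alpha\check e_\alpha$ and $[\check e_\alpha,\check e_{-\alpha}]=\alpha$, so that $\check f=\sum_i\check e_{-\alpha_i}$. The Miura oper of $\chi$ is the connection
$$\nabla_\chi=\partial+\check f-\chi .$$
We call $\chi$ \emph{non-degenerate} if the kernel of $\ad\nabla_\chi$ on $\check\g(\K)$ has dimension $\dim\h$. This is condition (ii) of Theorem \ref{main}. It depends only on the gauge class of $\nabla_\chi$. For $\alpha\in\Delta_\chi$ write $Y_\alpha=Y_{\chi^\alpha}$.

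The gauge transformation $\exp(\psi\check e_{-\gamma})$, $\gamma\in\Delta_+$, subtracts $(\partial+\chi^\gamma)\psi$ from the coefficient of $\check e_{-\gamma}$. Apart from that it changes only coefficients of greater height in $\check\g$. Proceeding by height, we bring $\nabla_\chi$ by an element of $\check N_-(\K)$ to a \emph{normal form}
\begin{equation}\label{normal}
\partial-\chi+z^{-1}\Phi,\qquad\Phi=\sum_{\beta\in\Delta_\chi\cap\Delta_+}S_\beta(\chi)\,Y_\beta^{-1}\check e_{-\beta},\qquad S_\beta(\chi)\in\C .
\end{equation}
The condition on $\Phi$ says exactly that $\Phi\in\check\n_-(\K)$ and $\Phi'=[\chi,\Phi]$. Everything below holds for any choice of normal form. If $\alpha_i\in\Delta_\chi$, then $\alpha_i\in\Pi_\chi$ and
\begin{equation}\label{simpleS}
S_{\alpha_i}(\chi)=\Res Y_{\alpha_i}.
\end{equation}

\begin{proposition}\label{dual}
The series $\chi$ is non-degenerate if and only if $S_\beta(\chi)\neq0$ for all $\beta\in\Pi_\chi$. If $\Delta_\chi\subset\Delta(\fl)$ for a standard Levi subalgebra $\fl$, then $\chi$ is non-degenerate for $\g$ if and only if it is so for $\fl$.
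\end{proposition}
\begin{proof}
The space $\check\g_\chi=\h^*\oplus\bigoplus_{\alpha\in\Delta_\chi}\C\check e_\alpha$ is a reductive subalgebra of $\check\g$. The adjoint action of (\ref{normal}) preserves $\check\g_\chi(\K)$ and $\bigoplus_{\alpha\notin\Delta_\chi}\K\check e_\alpha$. On the second space it is triangular with bijective diagonal entries $\partial-\chi^\alpha$, so it has no kernel there.

On the first space, the automorphism $\check e_\alpha\mapsto Y_\alpha\check e_\alpha$ conjugates it to $\partial+z^{-1}\ad J$, where $J=\sum S_\beta(\chi)\check e_{-\beta}$. Since $J$ is nilpotent, the kernel of this operator is the centralizer of $J$ in $\check\g_\chi$. By Kostant's criterion for regular nilpotent elements \cite{Ko}, the centralizer has dimension $\dim\h$ if and only if all simple root components of $J$ are non-zero.

For the last assertion, project a normal form for $\g$ to $\check\fl$. The result is a normal form for $\fl$ with the same numbers $S_\beta(\chi)$.
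\end{proof}

We next define reflections of the parameter. These are the usual Riccati transformations of Miura opers (cf. \cite{MV}). Let $u=\chi^{\alpha_i}$. If $u$ is integral, put $s_i*\chi=\chi$. Otherwise let $\phi\in\K$ be the solution of $\phi'+u\phi=1$, and put
$$g=1/\phi,\qquad s_i*\chi=\chi-g\,\alpha_i .$$
If $u$ has a pole of order $c$, then $\phi$ vanishes to order exactly $c$. Since $g=u-g'/g$, we obtain
\begin{equation}\label{polar}
s_i*\chi\equiv s_i\chi-\frac cz\,\alpha_i\pmod{\h^*[[z]]}.
\end{equation}
In particular $\Delta_{s_i*\chi}=s_i\Delta_\chi$ and $\Pi_{s_i*\chi}=s_i\Pi_\chi$ when $\alpha_i\notin\Delta_\chi$.

\begin{lemma}\label{transport}
The connections $\nabla_\chi$ and $\nabla_{s_i*\chi}$ are gauge equivalent. Assume that $\alpha_i\notin\Delta_\chi$ and that $\nabla_\chi$ has a normal form with $S_\beta=0$. Then $\nabla_{s_i*\chi}$ has a normal form with $S_{s_i\beta}=0$.
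\end{lemma}
\begin{proof}
We may assume that $\alpha_i\notin\Delta_\chi$. The equation $g'+g^2-ug=0$ says that $\exp(g\check e_{\alpha_i})\cdot\nabla_\chi=\nabla_{s_i*\chi}$.

Write the normal form as $\nabla^0=\xi\exp(\psi\check e_{-\alpha_i})\cdot\nabla_\chi$, with $\xi$ in the unipotent radical of the minimal parabolic subgroup containing $\check B_-$ and attached to $\alpha_i$. The coefficient of $\check e_{-\alpha_i}$ in $\nabla^0$ is zero, so $\psi=\phi$. The identity
$$\begin{pmatrix}1&g\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\phi&1\end{pmatrix}=\begin{pmatrix}g&0\\1&\phi\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}$$
shows that $\nabla_{s_i*\chi}=n\,t\,\dot s_i\cdot\nabla^0$, with $n\in\check N_-(\K)$, $t\in\check H(\K)$ and $\dot s_i$ a representative of $s_i$. The condition $\Phi'=[\chi,\Phi]$ is covariant under $t\dot s_i$, and $\Ad(t\dot s_i)\Phi\in\check\n_-(\K)$. Hence $t\dot s_i\cdot\nabla^0$ is the required normal form.
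\end{proof}

\section{The top component}

In this section $\kappa=0$, the algebra $\g$ is semisimple, and $\chi$ has at most a simple pole. Let $m$ be the constant function $0$ or $1$. Grade $W(m,\chi)=F_\n(m)$ by $\deg a_\alpha(n)=\deg a^*_\alpha(n)=-n$. All degrees on $F_\n(m)$ are non-negative.

The operator $x(n)$ is the sum of a homogeneous operator $x_0(n)$ of degree $-n$ and of terms of lower degree. Hence the subspace $W(m,\chi)_{\rm top}$ of degree zero is a $\g$--module annihilated by all $x(n)$ with $n\geq1$.

\begin{lemma}\label{top}
\begin{itemize}
\item[(i)] The joint kernel of the $x(n)$, $n\ge1$, on $W(1,\chi)$ is $W(1,\chi)_{\rm top}$. Every non-zero submodule intersects it non-trivially.
\item[(ii)] Every homogeneous vector of positive degree in $W(0,\chi)$ lies in the sum of the images of the $x_0(-n)$, $n\geq1$. Consequently $W(0,\chi)_{\rm top}$ generates $W(0,\chi)$.
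\end{itemize}
\end{lemma}
\begin{proof}
(i) The $x(n)$, $n\geq1$, strictly lower the degree filtration, so the second claim follows from the first. For the first, it suffices to show that a homogeneous $v\neq0$ killed by all $x_0(n)$, $n\geq1$, has degree zero. We use only that $x_0(n)$ is the sum of $\Res z^n\sum_\alpha\no{P^x_\alpha(a^*)a_\alpha}$ and of monomials of degree $-n$ in the modes of the $a^*$.

The space $F_\n(1)$ is the polynomial ring in
$$q_{\alpha,j}=a^*_\alpha(-j)\quad(j\geq1),\qquad\eta_{\alpha,j}=a_\alpha(-j)\quad(j\ge0).$$
Each monomial of $x_0(n)$ contains an annihilation operator and at most one mode of an $a_\alpha$. So $x_0(n)$ does not raise the polynomial degree in the $\eta$. The part that preserves this degree is the derivation $D_{x,n}$ given by
$$D_{x,n}\,q_\alpha(z)=z^nP^x_\alpha(q(z)),\qquad D_{x,n}\,\eta_\alpha(z)=-z^n\sum_\beta\frac{\partial P^x_\beta}{\partial y_\alpha}(q(z))\,\eta_\beta(z),$$
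where $q_\alpha(z)=\sum q_{\alpha,j}z^j$ and $\eta_\alpha(z)=\sum\eta_{\alpha,j}z^j$. Thus the component $\bar v$ of $v$ of highest degree in the $\eta$ is killed by all $D_{x,n}$.

Suppose that the largest index $j$ occurring in $\bar v$ is $n\geq1$. Then
$$0=D_{x,n}\bar v=\sum_\alpha P^x_\alpha(0)\frac{\partial\bar v}{\partial q_{\alpha,n}}-\sum_{\alpha,\beta}\frac{\partial P^x_\beta}{\partial y_\alpha}(0)\,\eta_{\beta,0}\,\frac{\partial\bar v}{\partial\eta_{\alpha,n}} .$$
The coefficients here are the components of the vector field of $x$ on $T^*(G/B_-)$ at the covector $(\eta_{\beta,0})_\beta$ over the origin. A generic such covector is a regular nilpotent element, and its $G$--orbit in $T^*(G/B_-)$ is open. So these vector fields span the tangent space there, and all the displayed partial derivatives of $\bar v$ vanish. This is a contradiction. Hence $\bar v$, and so $v$, has degree zero.

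(ii) The subspaces of $F_\n(0)$ of given degree and weight are finite-dimensional. Let $a_\alpha(n)$ and $a^*_\alpha(n)$ act on the graded dual by $-a_\alpha(-n)^t$ and $a^*_\alpha(-n)^t$. The dual is then $F_\n(1)$, and the operators $-x_0(-n)^t$ have the form used in (i). Their joint kernel therefore lies in degree zero, which is the first claim. The second follows by induction on the degree.
\end{proof}

\section{Reflection isomorphisms}

First let $\g=\mathfrak{sl}_2$, with the normalized form and level $k=\kappa-2$. We identify $\chi$ with $u=\chi^\alpha$. The realization is
$$e=a,\qquad h=-2\no{a^*a}+b,\qquad f=-\no{a^{*2}a}+k\,\partial a^*+a^*b,$$
where $b$ is the Heisenberg field. For $\kappa=0$ the central field
$$T=\tfrac14\no{hh}+\tfrac12(\no{ef}+\no{fe})$$
acts on $W(m,u)$ by $T_u=\frac14u^2-\frac12u'$.

Let $u$ have a pole of order $c\geq1$. Let $M(u)$ be the universal smooth module of level $k$ generated by a vector $v$ with
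\begin{equation}\label{rel}
e(n)v=0,\qquad h(n)v=u_nv,\qquad f(n+c)v=0\qquad(n\geq0),
\end{equation}
and, if $\kappa=0$, subject also to $T(z)=T_u(z)$. The vacuum vector defines a map $M(u)\to W(0,u)$. We recall the known results.

\begin{theorem}\label{sl2}
\begin{itemize}
\item[(i)] {\rm(\cite{A2})} For $\kappa=0$ and any $u\in\K$, the module $W(0,u)$ is irreducible if and only if $u$ is not degenerate.
\item[(ii)] {\rm(\cite{FGXZ}, \cite[Theorems 5.1 and 6.2]{AP})} If $c\geq2$, then at every level $W(0,u)$ is irreducible and isomorphic to $M(u)$.
\end{itemize}
\end{theorem}

On $F_\n(m)$ the fields $z^ma$ and $z^{-m}a^*$ satisfy the conditions (\ref{vac}) for $F_\n(0)$. By Wick's theorem, the fields
\begin{equation}\label{flow}
z^me(z),\qquad h(z)+km/z,\qquad z^{-m}f(z)
\end{equation}
on $W(m,u)$ are the currents of $W(0,u+\kappa m/z)$. Hence the irreducibility statements of Theorem \ref{sl2} hold for every $W(m,u)$.

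\begin{lemma}\label{rankone}
Let $u$ have a pole of order $c\ge1$. Assume that $c\geq2$, or that $\kappa=0$ and $u$ is not degenerate. Then $W(0,u)^s\cong W(c,s*u)$.
\end{lemma}
\begin{proof}
Both modules are irreducible. So it suffices to show that $M(u)\cong W(0,u)$ and to find a non-zero map $M(u)\to W(c,s*u)^s$.

For the isomorphism, only the case $c=1$, $\kappa=0$ remains. Here $M(u)$ is a quotient of a Verma module, which we filter by degree and then by PBW length. For $n\geq1$, the symbol of $T(-n)$ is
$$\tfrac14\sum_{i+j=n}h(-i)h(-j)+\sum_{i+j=n}e(-i)f(-j),$$
where only creation operators occur. Give $e(-i)$, $h(-i)$, $f(-i)$ the weights $-(2i-1)^2$, $-(2i)^2$, $-(2i+1)^2$. The monomial of greatest weight in the symbol is then $h(-j)^2$ for $n=2j$, and $e(-j-1)f(-j)$ for $n=2j+1$.

Each filtered piece of $M(u)$ is spanned by PBW monomials divisible by none of these leading monomials. The leading monomials are pairwise coprime. So the generating function of the remaining monomials is the Verma character times $\prod_{n\geq1}(1-q^n)$, which is the character of $F_\n(0)$.

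On the other hand, $u_0\notin\Z_{\geq0}$ and
$$f(0)\,a^*(0)^jv=(u_0-j)\,a^*(0)^{j+1}v .$$
Together with Lemma \ref{top}(ii), this shows that $M(u)\to W(0,u)$ is onto on each filtered piece. Comparing dimensions in each weight, we see that it is bijective.

Now put $\tilde u=s*u$. We have $T_{\tilde u}=T_u$, because $g'+g^2-ug=0$ in the non-integral case. By (\ref{flow}), the vacuum vector $\tilde v$ of $W(c,\tilde u)^s$ satisfies
$$e(n)\tilde v=f(n+c)\tilde v=0,\qquad h(n)\tilde v=-(\tilde u_n+2c\,\delta_{n,0})\tilde v\qquad(n\geq0).$$
If $u$ is not integral, these are the relations (\ref{rel}), by (\ref{polar}). If $u$ is integral, then $u_0=-\ell-1$ with $\ell\geq0$, and $\tilde v$ is a singular vector of weight $\ell-1$. In this case $f(0)^\ell\tilde v=\pm a(0)^\ell\tilde v$ is non-zero and satisfies (\ref{rel}).
\end{proof}

We return to arbitrary $\g$.

\begin{proposition}\label{reflect}
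Assume that $w^{-1}\alpha_i>0$ and that $u=\chi^{\alpha_i}$ and $c$ satisfy the hypotheses of Lemma \ref{rankone}. Then
$$W(c\,m_w,\chi)^{s_i}\cong W(c\,m_{s_iw},\,s_i*\chi).$$
\end{proposition}
\begin{proof}
Apply Proposition \ref{stages}(ii),(iii) to the Levi subalgebra with roots $\pm\alpha_i$, and use Lemma \ref{rankone}. The series $\chi$ and $s_i*\chi$ agree on its centre. Finally, $m_w(\alpha_i)=0$, $m_{s_iw}(\alpha_i)=1$, and $m_{s_iw}=m_w\circ s_i$ on $\Delta_+\setminus\{\alpha_i\}$.
\end{proof}

\section{Reduction to simple poles}

In this section the level is arbitrary.

\begin{proposition}\label{descent}
Let $\chi$ have a pole of order $p+1\geq2$. Assume that the roots with $\la\chi_p,\alpha^\vee\ra=0$ are those of a standard Levi subalgebra $\fl$, and that $m_w=0$ on $\Delta_+(\fl)$. Put $m=(p+1)m_w$. Then the submodules of
$$V=W(m,\chi)=F_\fu(m)\otimes W^\fl(0,\chi)$$
are exactly the spaces $F_\fu(m)\otimes R$, where $R$ is a submodule of $W^\fl(0,\chi)$.
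\end{proposition}
\begin{proof}
The weight $\chi_p$ extends to a character of $\fl$. For a weight vector $b\in\fl$ put $b^\circ(z)=b^\fl(z)-\chi_p(b)z^{-p-1}$. We call the fields $a_\alpha$, $a^*_\alpha$ ($\alpha\in\Delta(\fu)$) and $b^\circ$ the \emph{generators}. The Weyl algebra module $F_\fu(m)$ is irreducible and has only scalar endomorphisms. So it suffices to prove that every submodule $V'\subset V$ is stable under the modes of the generators.

\smallskip
\emph{Step 1: a filtration.} On the root lattice put $\tau(\gamma)=\operatorname{ht}(w^{-1}\gamma)$. Choose $\eps>0$ with $\eps\le\frac12$ and $\eps|\tau(\alpha)|\leq\frac12$ for all roots $\alpha$. Define
$$\mu(\gamma)=\eps\quad\text{if }\tau(\gamma)>0,\qquad\mu(\gamma)=p-\eps\quad\text{if }\tau(\gamma)\le0 .$$
Checking the possible signs of $\tau$ gives
\begin{equation}\label{mu}
\mu(\gamma+\gamma')+\eps\ \le\ \mu(\gamma)+\mu(\gamma')\ \le\ \mu(\gamma+\gamma')+p-\eps .
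\end{equation}
Grade $V$ by setting
$$\deg a_\alpha(n)=-\deg a^*_\alpha(-n)=\begin{cases}\mu(\alpha)-\eps\tau(\alpha)-n,&\alpha\in\Delta(\fu),\\-\eps\tau(\alpha)-n,&\alpha\in\Delta_+(\fl).\end{cases}$$
On $\pi_\chi$ use the usual grading, which is trivial if $\kappa=0$. Recall that $m(\alpha)=0$ if $\tau(\alpha)>0$, and $m(\alpha)=p+1$ if $\tau(\alpha)<0$. It follows that all creation operators have non-negative degree. Let $V_{\le d}$, $d\in\mathbb R$, be the associated filtration. It is zero for $d<0$.

Say that a field $X=\sum X_{(n)}z^{-n-1}$ of weight $\gamma$ has \emph{order at most $s$} if
$$X_{(n)}V_{\le d}\subset V_{\le d+s-n-1-\eps\tau(\gamma)}\qquad\text{for all }n,d.$$
Orders add in normally ordered products. Applying $\partial$ or multiplying by $z^{-1}$ adds $1$. We assign to the generators the \emph{nominal orders}
$$s(a_\alpha)=1+\mu(\alpha),\qquad s(a^*_\alpha)=-\mu(\alpha),\qquad s(b^\circ)=1+\mu(\delta),$$
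where $\delta$ is the weight of $b$, and we extend them to monomials by these rules.

The nominal orders bound the actual orders. This is clear for $a_\alpha$ and $a_\alpha^*$. For $b^\circ$, use (\ref{real}) for $\fl$ and its Borel subalgebra. If $\delta>0$, then $b^\circ$ has order at most $1$, and $\mu(\delta)=\eps$. In general, since $\chi_p$ is a character of $\fl$, its contribution to $b^\fl(z)$ is exactly $\chi_p(b)z^{-p-1}$. All remaining terms have order at most $p$, which is less than $1+p-\eps$.

\smallskip
\emph{Step 2: leading terms.} Let $A_\gamma$ denote any non-constant monomial of weight $-\gamma$ in the $a^*_\alpha$, $\alpha\in\Delta(\fu)$. By (\ref{mu}) its nominal order is at most $-\mu(\gamma)$, and at most $-\mu(\gamma)-\eps$ if it has two or more factors. For $\alpha\in\Delta(\fu)$ and $b\in\fl$ of weight $\delta$, formula (\ref{real}) reads
\begin{align*}
e_\alpha(z)&=a_\alpha+(\text{terms }A_\gamma\,a_{\alpha+\gamma}),\\
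b(z)-\chi_p(b)z^{-p-1}&=b^\circ+(\text{terms }A_\gamma\,a_{\delta+\gamma}),\\
e_{-\alpha}(z)&=\la\chi_p,\alpha^\vee\ra\,z^{-p-1}a^*_\alpha+(\text{other terms}).
\end{align*}
The other terms in the last line are multiples of the following:
\begin{itemize}
\item $z^{-p-1}A_\alpha$, where $A_\alpha$ has at least two factors;
\item $A_{\alpha+\beta}\,a_\beta$, and $A_{\alpha+\delta'}\,b'^\circ$ with $b'\in\fl$ of weight $\delta'$;
\item monomials of weight $-\alpha$ in the $a^*$ containing one derivative.
\end{itemize}
By (\ref{mu}), in each of the three lines every term in parentheses has nominal order at least $\eps$ below that of the first term on the right. The first inequality of (\ref{mu}) is used in the first two lines, and the second for $A_{\alpha+\beta}a_\beta$ and $A_{\alpha+\delta'}b'^\circ$. Since $\la\chi_p,\alpha^\vee\ra\neq0$, every generator $X$ can be written as
\begin{equation}\label{approx}
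X=X'+X'' .
\end{equation}
Here the modes of $X'$ preserve $V'$, and $X''$ is a finite linear combination of non-constant monomials in the generators, of nominal order at most $s(X)-\eps$.

\smallskip
\emph{Step 3: iteration.} Say that $X$ has order at most $s$ \emph{modulo $V'$} if
$$X_{(n)}(V'\cap V_{\le d})\subset V'+V_{\le d+s-n-1-\eps\tau(\gamma)}\qquad\text{for all }n,d.$$
Suppose that for some $r\geq0$ every generator $X$ has order at most $s(X)-r$ modulo $V'$. This holds for $r=0$.

Then every non-constant monomial of nominal order $s$ has order at most $s-r$ modulo $V'$. Indeed, a mode of the monomial applied to $v\in V'$ is a finite sum of products of modes of generators applied to $v$. Apply the factors one at a time. At each stage we get a vector of $V'$ within the nominal degree bound, plus an error within that bound minus $r$. The later factors keep earlier errors within the nominal bound minus $r$.

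By (\ref{approx}), the supposition now holds with $r+\eps$ in place of $r$. Hence it holds for arbitrarily large $r$. Since $V_{\le d}=0$ for $d<0$, the generators preserve $V'$.
\end{proof}

Let $\rho_\fl$ denote the half-sum of the positive roots of $\fl$.

\begin{theorem}\label{reduction}
Let $\chi\in\h^*((z))$. There are a standard Levi subalgebra $\fl$, an element $w\in\cW$ mapping $\{\alpha\in\Delta_+:c_\alpha=1\}$ onto $\Delta_+(\fl)$, and a series $\tilde\chi\in\h^*((z))$ with the following properties.
\begin{itemize}
\item[(i)] For $\alpha\in\Delta(\fl)$, the series $\tilde\chi^\alpha$ has at most a simple pole, and $\la\tilde\chi_0+\rho_\fl,\alpha^\vee\ra=\la w\Lambda(\chi),\alpha^\vee\ra$.
\item[(ii)] The lattices of submodules of $W(0,\chi)$ and $W^\fl(0,\tilde\chi)$ are isomorphic.
\item[(iii)] $\chi$ is non-degenerate for $\g$ if and only if $\tilde\chi$ is non-degenerate for $\fl$.
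\end{itemize}
\end{theorem}
\begin{proof}
We use induction on the semisimple rank. The central component of $\chi$ affects none of the assertions, so we take it to be zero. If all $c_\alpha$ equal $1$, there is nothing to prove. Otherwise let $c=p+1\geq2$ be the order of the pole of $\chi$. Choose a real weight $\nu$ which vanishes on the same coroots as $\chi_p$, and make it dominant by the procedure of (\ref{walk}).

At each step apply $s_i*$ to the parameter. By (\ref{polar}), the leading coefficient after the steps forming $w$ is $w\chi_p$. So the next reflection is made in a root along which the pole has order exactly $c$, and Proposition \ref{reflect} applies. At the end we find that $W(0,\chi)$ is a twist of $W(c\,m_w,\chi')$ by an automorphism of $\g$. The roots orthogonal to $\chi'_p$ are those of a proper standard Levi subalgebra $\fl'$, and $m_w=0$ on $\Delta_+(\fl')$ by (\ref{walk}).

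By Proposition \ref{descent}, the modules $W(0,\chi)$ and $W^{\fl'}(0,\chi')$ have isomorphic lattices of submodules. By Lemma \ref{transport} and Proposition \ref{dual}, $\chi$ is non-degenerate for $\g$ if and only if $\chi'$ is so for $\fl'$.

Formula (\ref{polar}) shows that each step permutes the numbers $c_\alpha$ by $s_i$ and that $\Lambda(s_i*\chi)=s_i\Lambda(\chi)$. The weights (\ref{Lambda}) of $\chi'$ for $\g$ and for $\fl'$ differ by $c(\rho_\g-\rho_{\fl'})$, which vanishes on the coroots of $\fl'$. Now apply the inductive hypothesis to $\fl'$ and $\chi'$.
\end{proof}

\section{Irreducibility of Wakimoto modules}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions (ii) and (iii) are equivalent by Proposition \ref{dual}. By Theorem \ref{reduction}, it suffices to prove the equivalence of (i) and (ii) when $\g$ is semisimple and $\chi$ has at most a simple pole.

\smallskip
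\emph{Assume that $\chi$ is non-degenerate.} By (\ref{simpleS}) and Proposition \ref{dual}, no $\chi^{\alpha_i}$ is degenerate. In particular, each has a pole of order exactly one. By Lemma \ref{transport}, every $s_i*\chi$ is again non-degenerate, and it has at most a simple pole. We can therefore apply Proposition \ref{reflect} with $c=1$ along a reduced expression of the longest element of $\cW$. This identifies $W_\chi$ with the twist of some $W(1,\tilde\chi)$ by an automorphism of $\g$ which interchanges $\n$ and $\n_-$.

Let $E=W(0,\chi)_{\rm top}$, and let $E'\subset W_\chi$ be the subspace corresponding to $W(1,\tilde\chi)_{\rm top}$. Lemma \ref{top}(i) gives $E\subset E'$.

On $W(1,\tilde\chi)_{\rm top}=\C[a_\alpha(0)]$, the operator $e_\alpha(0)$ is multiplication by $a_\alpha(0)$ plus terms which do not raise the polynomial degree. After the twist, $E'$ is therefore free of rank one over $U(\n_-)$. If $v\in E$ is the vacuum vector, then $U(\n_-)v$ is free and has the same character as $E=\C[N]$. Hence $E=U(\n_-)v$.

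Let $V'$ be a non-zero submodule of $W_\chi$. By Lemma \ref{top}(i), $V'\cap E'\neq0$. Any two non-zero left ideals of $U(\n_-)$ intersect non-trivially, so $V'\cap E\neq0$. The algebra $\n$ acts locally nilpotently on $E=\C[N]$, and its invariants are $\C v$. Thus $v\in V'$ and $E\subset V'$. Lemma \ref{top}(ii) now gives $V'=W_\chi$.

\smallskip
\emph{Assume that $\chi$ is degenerate.} Then $S_\beta(\chi)=0$ for some $\beta\in\Pi_\chi$. If $\beta$ is not a simple root of $\g$, choose $\alpha_i$ with $\la\beta,\alpha_i^\vee\ra>0$. Then $\alpha_i\notin\Delta_\chi$, since otherwise $\alpha_i$ and $\beta$ would be distinct elements of $\Pi_\chi$ forming an acute angle. The root $s_i\beta\in\Pi_{s_i*\chi}$ has smaller height than $\beta$. By Lemma \ref{transport}, its coefficient in a normal form of $\nabla_{s_i*\chi}$ vanishes.

Repeat this step until $\beta$ becomes simple. By (\ref{walk}) with $\nu=-\beta$, Proposition \ref{reflect} applies each time. So $W_\chi$ is a twist of some $W(m_w,\tilde\chi)$, where $\tilde\chi^{\alpha_j}$ is degenerate for a simple root $\alpha_j$, by (\ref{simpleS}). Let $\fl$ be the Levi subalgebra with roots $\pm\alpha_j$. By Theorem \ref{sl2}(i) and (\ref{flow}), the module $W^\fl(m_w,\tilde\chi)$ has a non-zero proper submodule $R$. Then $F_\fu(m_w)\otimes R$ is a non-zero proper submodule of $W(m_w,\tilde\chi)$, by Proposition \ref{stages}(ii).
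\end{proof}

\begin{proof}[Proof of Theorem \ref{noncrit}]
By Theorem \ref{reduction} we may replace $W^k_\chi$ by $W^\fl(0,\tilde\chi)$. This is the tensor product of an irreducible Heisenberg module and of highest weight Wakimoto modules for the simple factors of $\fl$. It is irreducible if and only if each factor is.

Each of these Wakimoto modules receives a non-zero graded map from a Verma module with the same character. So it is irreducible if and only if that Verma module is. By \cite{KK}, a Verma module of non-critical level and highest weight $\hat\lambda$ is irreducible if and only if $\la\hat\lambda+\hat\rho,\hat\alpha^\vee\ra\notin\Z_{>0}$ for all positive real roots $\hat\alpha$. For $\hat\alpha=\alpha+n\delta$ with $\alpha\in\Delta(\fl)$, this number is
$$\la\tilde\chi_0+\rho_\fl,\alpha^\vee\ra+\frac{2n\kappa}{(\alpha|\alpha)} .$$
Now use Theorem \ref{reduction}(i).
\end{proof}

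We finish with explicit forms of Theorem \ref{main}. The first is immediate from (\ref{simpleS}).

\begin{corollary}
Let the level be critical.
\begin{itemize}
\item[(i)] If no $\chi^\alpha$ is integral, then $W_\chi$ is irreducible.
\item[(ii)] If all $\chi^\alpha$ are integral, then $W_\chi$ is irreducible if and only if for every $i$ we have $\chi^{\alpha_i}_0=-\ell_i-1$ with $\ell_i\in\Z_{\geq0}$ and
$$S_{\ell_i}(\chi^{\alpha_i}_{-1},\chi^{\alpha_i}_{-2},\dots)\neq0 .$$
\end{itemize}
\end{corollary}

\begin{corollary}\label{typeA}
Let $\g=\mathfrak{sl}_n$ and $u_{ij}=\chi^{\alpha_i}+\dots+\chi^{\alpha_{j-1}}$ for $1\le i<j\le n$. The module $W_\chi$ of critical level is irreducible if and only if
$$\Res\Big(Y_{u_{ij}}\cdot(\partial+u_{i+1,j})^{-1}\cdots(\partial+u_{j-1,j})^{-1}(1)\Big)\neq0$$
whenever $u_{ij}$ is integral and no $u_{lj}$ with $i<l<j$ is integral.
\end{corollary}
\begin{proof}
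These pairs $(i,j)$ correspond to the roots $\beta\in\Pi_\chi$. Take matrix units as root vectors, and let $(n_{jl})$ be a lower unitriangular matrix taking $\nabla_\chi$ to a normal form. In row $j$ the gauge equation reads
\begin{align*}
(\partial+u_{lj})\,n_{jl}&=n_{j,l+1}\qquad(i<l<j),\\
(\partial+u_{ij})\,n_{ji}&=n_{j,i+1}-z^{-1}S_\beta(\chi)\,Y_\beta^{-1}.
\end{align*}
Since $n_{jj}=1$, the residue in the statement equals $S_\beta(\chi)$.
\end{proof}

\begin{remark}
Irreducibility cannot be tested on the simple roots alone. Let $\g=\mathfrak{sl}_3$. Suppose that $\chi^{\alpha_1}$ and $\chi^{\alpha_2}$ have poles of order $c\geq2$ and that their sum is integral with residue $r$. Both restrictions to $\mathfrak{sl}_2$ define irreducible Wakimoto modules. The series $(\partial+\chi^{\alpha_2})^{-1}(1)$ vanishes to order exactly $c$. By Corollary \ref{typeA}, $W_\chi$ is reducible for $r\geq-c$ and irreducible for $r=-c-1$.
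\end{remark}

\begin{remark}\label{conj}
Let $\operatorname{rank}\g\geq2$ and $\chi=\nu z^{-2}$, where $\nu\neq0$ and $\la\nu,\alpha_1^\vee\ra=0$. Then $c_{\alpha_1}=1$ and $\la\Lambda(\chi),\alpha_1^\vee\ra=1$. So $W^k_\chi$ is reducible at every non-critical level, although $\pi_\chi$ is not a highest weight module. Thus \cite[Conjecture 1.1]{AP} needs the additional hypothesis supplied by Theorem \ref{noncrit}.
\end{remark}

\end{document}
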